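# Smoothed particle hydrodynamics converges to compressible Euler flow exactly when the number of neighbours diverges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the classical Hamiltonian SPH particle system converges to the full compressible Euler equations. The result holds in any dimension, for general equations of state and large data, on any interval where the Euler solution is smooth. The only condition linking the particle number $N$ to the smoothing length $\varepsilon\to0$ is $N\varepsilon^d\to\infty$, and this condition is necessary for the SPH densities to converge. Gaussian, Bessel and certain compactly supported kernels are allowed. We also treat vacuum free boundaries and the high-friction limit to nonlinear diffusion. The proof rests on an exact identity for the SPH particle volumes.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $\lambda\ge0$. Let $e(\rho,s)$ be a specific internal energy, with pressure $P=\rho^2\partial_\rho e$. With $D_t=\partial_t+u\cdot\nabla$, the Euler equations for smooth flow with friction $\lambda$ are

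$$
\partial_t\bar\rho+\operatorname{div}(\bar\rho u)=0,\qquad D_tu+\lambda u+\frac{\nabla P(\bar\rho,\bar s)}{\bar\rho}=0,\qquad D_t\bar s=0. \tag{1.1}
$$

Smoothed particle hydrodynamics (SPH) was introduced by Lucy and by Gingold and Monaghan in 1977; see [15]. It replaces the gas by $N$ particles with masses $m_i>0$, $\sum m_i=1$, and constant entropies $s_i$. For a kernel $W_\varepsilon=\varepsilon^{-d}W(\cdot/\varepsilon)$, put

$$
\rho_i=\sum_jm_jW_\varepsilon(x_i-x_j),\qquad p_i=P(\rho_i,s_i).
$$

Sums over $j$ include $j=i$ and all periodic images. The particles obey Newton's law:

$$
\dot x_i=v_i,\qquad m_i(\dot v_i+\lambda v_i)=F_i:=-m_i\sum_jm_j\Big(\frac{p_i}{\rho_i^2}+\frac{p_j}{\rho_j^2}\Big)\nabla W_\varepsilon(x_i-x_j). \tag{1.2}
$$

Here $F_i=-\nabla_{x_i}U$, where $U=\sum m_ie(\rho_i,s_i)$.

For $P=\rho^2/2$, this is the particle system from which Danchin and Mucha [6] formally derive their Euler system with nonlocal pressure. Their motivating question is whether such models reliably approximate (1.1). In numerical analysis, convergence is part of the first "grand challenge" of SPH [20].

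### Previous results

- Di Lisio, Grenier and Pulvirenti [8] proved convergence of SPH particles to a regularized Euler system at fixed $\varepsilon$, and convergence of the regularized system as $\varepsilon\to0$ for short times. The joint limit by this route needs exponentially many particles.
- Oelschläger [18] and Franz and Wendland [10] obtained algebraic relations between $N$ and $\varepsilon$. They treat $P\propto\rho^2$ only, where the force is a pair interaction.
- Danchin and Mucha [6] proved global existence, the limit $\varepsilon\to0$ and the high-friction limit for the continuum model with small data. Their hypotheses exclude Gaussian kernels.
- The strongest result I know for nonlinear pressure is due to Gwiazda, Skrzeczkowski and Woźnicki [11]. They treat $P\propto\rho^\gamma$ with $\gamma\ge2$, Bessel kernels and no vacuum. Their force is $-\nabla L_\varepsilon*(L_\varepsilon*\mu)^{\gamma-1}$, with $\mu$ the empirical measure. It involves an integral over space and differs from (1.2) when $\gamma\ne2$. Their squared error is $O(\varepsilon+N^{-1/d}\varepsilon^{-2d-1})$, which requires $N\gg\varepsilon^{-21}$ in three dimensions.

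Zhu, Hernquist and Li [22] argued from numerical tests and heuristics that the correct limit is $\varepsilon\to0$ with the number of neighbours $N\varepsilon^d$ tending to infinity.

### What is new

We prove convergence of the scheme (1.2) itself in that whole regime, which is $N\gg\varepsilon^{-3}$ in three dimensions. We allow variable entropy and general pressure laws, including the physical exponents $1\le\gamma<2$. For polytropic gases we also allow vacuum. To my knowledge, no convergence theorem with polynomially many particles was known for (1.2) with any non-quadratic pressure.

The main idea is to work with the particle volumes $V_i=m_i/\rho_i$. Define

$$
\mu=\sum_im_i\delta_{x_i},\qquad \nu=\sum_iV_i\delta_{x_i},\qquad f=\nu-dx .
$$

Every configuration satisfies

$$
1-\sum_iV_i=\iint W_\varepsilon(x-y)\,df(x)\,df(y)+\frac12\sum_{i,j}m_im_jW_\varepsilon(x_i-x_j)\Big(\frac1{\rho_i}-\frac1{\rho_j}\Big)^2. \tag{1.3}
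$$

If $W\ge0$ and $\widehat W\ge0$, the particles therefore never overfill the domain, and the missing volume controls their disorder. In the relative energy, the missing volume appears multiplied by the pressure. This supplies the coercivity needed to control the many-body force, with no a priori information on the particle distribution.

The framework is the relative energy method [5], as used for particles in [18, 19]. A deficit of particle volume appears as a measure of particle-distribution quality in [9].

## 2. Results

**Kernels.** We assume the following.

- **(W1)** $W\in C^2(\mathbb R^d)$ is even and nonnegative, $\int W=1$, and $|\nabla^jW(z)|\le C(1+|z|)^{-d-4}$ for $j\le2$.
- **(W2)** $0<\widehat W(\xi)\le C(1+|\xi|)^{-d-1}$.
- **(W3)** $|\xi||\nabla\widehat W|\le C\ell\,\widehat W$, where either $\ell\equiv1$ (the *algebraic case*) or $\ell=1+\log(1/\widehat W)$ (the *Gaussian case*).

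Gaussians belong to the second case. The Bessel kernels $\widehat W=(1+|\xi|^2)^{-n}$ with $2n>d+2$ belong to the first.

So do the compactly supported Wendland functions $\phi_{d+2,k}(|x|)$, $k\ge1$, after normalization. Indeed, their radial Fourier transform in dimension $d+2$ satisfies $\mathcal F_{d+2}\phi(r)\asymp(1+r)^{-d-2k-3}$ [21, Chapter 10]. Integrating the identity $(\mathcal F_d\phi)'=-\frac r{2\pi}\mathcal F_{d+2}\phi$ gives (W2) and (W3). For $d=2,3$, an example is $c(1-|x|)_+^5(1+5|x|)$.

**Equation of state.** All entropies lie in a compact interval $I$. We assume:

- **(P)** $e$ is smooth on $(0,\infty)\times I$, $P>0$ and $\partial_\rho P>0$. Moreover $P\le C\rho$ for $\rho\le1$, and $P\asymp\rho^\gamma$ for $\rho\ge1$, for some $\gamma\ge1$.

This includes all ideal gases $P=\exp(s)\rho^\gamma$, the isothermal law $P=\rho$, and sums of these. Since $m_i\varepsilon^{-d}W(0)\le\rho_i\le C\varepsilon^{-d}$ for $\varepsilon\le1$, system (1.2) has unique global solutions.

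**Error.** With $d_1$ the 1-Wasserstein distance, set

$$
\mathrm{Err}_\rho=d_1(\mu,\bar\rho\,dx)+\sum_iV_i|\rho_i-\bar\rho(x_i)|,
$$

$$
\mathrm{Err}=\mathrm{Err}_\rho+\Big(\sum_im_i\big(|v_i-u(x_i)|^2+|s_i-\bar s(x_i)|^2\big)\Big)^{1/2}.
$$

**Initial data.** We take $v_i=u(0,x_i)$ and $s_i=\bar s(0,x_i)$, with positions and masses of one of two types.

- *Cell data.* The torus is partitioned into cells $\mathcal C_i$ of diameter at most $\Delta x$. Choose any $x_i\in\mathcal C_i$ and put $m_i=\int_{\mathcal C_i}\bar\rho(0)$. Cells of zero mass are discarded.
- *Random data.* The $x_i$ are independent with law $\bar\rho(0)\,dx$, and $m_i=1/N$.

**Theorem 1.** *Assume (W1)–(W3) and (P). Let $(\bar\rho,u,\bar s)\in C^3([0,T]\times\mathbb T^d)$ solve (1.1), with $\bar\rho>0$ and $\int\bar\rho=1$. There are $C,\varepsilon_0>0$ and $\vartheta\in(0,1]$, with $\vartheta=1$ in the algebraic case, such that the following hold for $\varepsilon\le\varepsilon_0$.*

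*(a) For cell data with $\Delta x\le\varepsilon$,*
$$\sup_{[0,T]}\mathrm{Err}\le C\big(\varepsilon+\Delta x/\varepsilon\big)^{\vartheta}.$$

*(b) For random data with $N\varepsilon^d\ge1$,*
$$\mathbb E\sup_{[0,T]}\mathrm{Err}\le C\big(\varepsilon+(N\varepsilon^d)^{-1/2}\big)^{\vartheta}.$$

*(c) Conversely, fix a time. If any sequence of configurations with $\varepsilon\to0$ has $\mathrm{Err}_\rho\to0$, then $N\varepsilon^d\to\infty$.*

For cubic cells, $\Delta x/\varepsilon=\sqrt d\,(N\varepsilon^d)^{-1/d}$. Thus, for cubic cells or random data, $\mathrm{Err}\to0$ as $\varepsilon\to0$ if and only if $N\varepsilon^d\to\infty$. Parts (a) and (b) follow from the stability estimate (5.3), which holds for arbitrary initial configurations.

**Theorem 2 (vacuum).** *Assume (W1)–(W3), and let $P=\rho^\gamma$ with $\gamma>1$ and no entropy variable. Let $\psi,u\in C^1([0,T]\times\mathbb T^d)$, and suppose $\bar\rho=(\frac{\gamma-1}\gamma\psi_+)^{1/(\gamma-1)}$ has mass one. Suppose that*

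$$
r_1=D_t\psi+(\gamma-1)\psi_+\operatorname{div}u,\qquad r_2=D_tu+\lambda u+\nabla\psi
$$

*satisfy*

$$
|r_1|+|r_2|^2\le C\psi_-,\qquad \psi_\pm=\max(\pm\psi,0). \tag{2.1}
$$

*Let $\varepsilon\to0$. Then $\sup_{[0,T]}\mathrm{Err}\to0$ for cell data with $\Delta x/\varepsilon\to0$. The same holds in probability for random data with $N\varepsilon^d\to\infty$.*

Inside the gas, $\psi$ is the enthalpy and (2.1) is the Euler system. The hypothesis covers *physical vacuum* solutions (see [3, 12]) whose boundary is $C^2$ and whose enthalpy and velocity are $C^2$ up to it.

To see this, recall that the enthalpy gradient of such a solution does not vanish on the boundary. We can therefore extend the enthalpy and velocity to $C^2$ fields $\psi,u$ with $\psi_-$ comparable to the distance from the gas. Then $r_1,r_2$ are Lipschitz and vanish in the gas, which gives (2.1).

For high friction, rescale time by $\lambda$ and put $\kappa=\lambda^{-2}$. System (1.2) becomes

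$$
\dot x_i=v_i,\qquad m_i(\kappa\dot v_i+v_i)=F_i. \tag{2.2}
$$

We also allow $\kappa=0$, in which case no initial velocities are prescribed.

**Theorem 3 (diffusion limit).** *Assume (W1)–(W3) and (P), with no entropy variable. Let $\bar\rho$ be a smooth positive solution of $\partial_t\bar\rho=\Delta P(\bar\rho)$ on $[0,T]$ with mass one, and put $u=-\nabla P(\bar\rho)/\bar\rho$. Uniformly in $\kappa\in[0,1]$, solutions of (2.2) satisfy Theorem 1(a) and (b), with $\mathrm{Err}_\rho$ in place of $\mathrm{Err}$ and with $\kappa$ added inside the parentheses.*

For $\kappa=0$, (2.2) is the blob method of Carrillo, Craig and Patacchini [2]. They proved convergence for $P=\rho^2$, and conditionally for higher powers. For smooth positive solutions, Theorem 3 gives unconditional convergence for all powers $\gamma\ge1$, including the heat equation.

Other results for first-order systems in the regime $N\varepsilon^d\to\infty$ are [17] for $\gamma=2$, [13] for a noisy, doubly convolved model with $\gamma\ge2$, and [1] for a non-variational heat model in one dimension.

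## 3. The volume measure

Sections 3 and 4 concern an arbitrary configuration at a fixed time, with $\varepsilon\le1$. No constant depends on $\varepsilon$, $N$ or the configuration.

We identify objects on $\mathbb T^d$ with periodic objects on $\mathbb R^d$. In kernel integrals, $x$ ranges over $[0,1)^d$ and $y$ over $\mathbb R^d$; periodicity allows us to exchange their roles. For any kernel $G$ we write $G_\varepsilon=\varepsilon^{-d}G(\cdot/\varepsilon)$.

For a particle quantity $\varphi_i$, we write $\varphi\nu=\sum V_i\varphi_i\delta_{x_i}$. In particular $\mu=\rho\nu$. For a signed measure $g$, let

$$
\|g\|_\varepsilon^2=\iint W_\varepsilon(x-y)\,dg\,dg=\sum_{k\in2\pi\mathbb Z^d}\widehat W(\varepsilon k)|\hat g(k)|^2 .
$$

Put $\Phi(z)=(1+|z|)^{-d-1}$. By (W1),

$$
|z|^jW_\varepsilon(z)+|z|^{j+1}|\nabla W_\varepsilon(z)|\le C\varepsilon^j\Phi_\varepsilon(z),\qquad j=0,1,2. \tag{3.1}
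$$

**Lemma 4 (volume cannot concentrate).** $\ \Phi_\varepsilon*(\nu+dx)\le C$ *everywhere.*

*Proof.* By (W2), $W(0)>0$. Choose $c>0$ with $W\ge W(0)/2$ on $[-c,c]^d$. Let $\mathcal Q$ be a cube of side $c\varepsilon$. Every particle in $\mathcal Q$ has $\rho_i\ge\frac12W(0)\varepsilon^{-d}\mu(\mathcal Q)$. Hence $\nu(\mathcal Q)\le2\varepsilon^d/W(0)$. Now sum over a tiling by such cubes. ∎

Consequently, a kernel of size $O(\varepsilon^j\Phi_\varepsilon)$ contributes $O(\varepsilon^j)$ when integrated once or twice against $\nu$, $dx$ or $f$. We estimate Taylor remainders in this way, using (3.1).

**Lemma 5 (volume identity).** *For $q\in C^2(\mathbb T^d)$,*

$$
\begin{aligned}
-\int q^2df={}&\|qf\|_\varepsilon^2+\frac12\sum_{i,j}m_im_jW_\varepsilon(x_i-x_j)\Big(\frac{q(x_i)}{\rho_i}-\frac{q(x_j)}{\rho_j}\Big)^2\\
&-\int q\,(q-W_\varepsilon*q)\,(2\,d\nu-dx).
\end{aligned}
$$

*In particular (1.3) holds, $\nu(\mathbb T^d)\le1$, and*

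$$
-\int q^2\,df\ge\|qf\|_\varepsilon^2-C\varepsilon^2\|q\|_{C^2}^2. \tag{3.2}
$$

*Proof.* Put $z_i=q(x_i)/\rho_i$ and $W_{ij}=W_\varepsilon(x_i-x_j)$. Use $2z_iz_j=z_i^2+z_j^2-(z_i-z_j)^2$ and $\sum_jm_jW_{ij}=\rho_i$ to get

$$
\|q\nu\|_\varepsilon^2=\sum_{i,j}m_im_jW_{ij}z_iz_j=\int q^2d\nu-\frac12\sum_{i,j}m_im_jW_{ij}(z_i-z_j)^2 .
$$

Insert this in $\|qf\|_\varepsilon^2=\|q\nu\|_\varepsilon^2-\int q\,(W_\varepsilon*q)(2\,d\nu-dx)$ to obtain the identity. The choice $q=1$ gives (1.3). Since $W$ is even, $|q-W_\varepsilon*q|\le C\varepsilon^2\|q\|_{C^2}$, which gives (3.2). ∎

Define $\omega(z)=z$ in the algebraic case. In the Gaussian case, define $\omega(z)=z(2+\log_+(1/z))$, with $\omega(0)=0$. In both cases $\omega$ is increasing, $\omega(z)\ge z$, and $\omega(Az)\le A\omega(z)$ for $A\ge1$.

Let $M^{ln}(z)=-z_n\partial_lW(z)$. These kernels are even, and $\widehat{M^{ln}}=\delta_{ln}\widehat W+\xi_l\partial_n\widehat W$. By (W3),

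$$
|\widehat{M^{ln}}|\le C\ell\,\widehat W. \tag{3.3}
$$

**Lemma 6.** *Suppose $|g|\le A(\nu+dx)$. With $C$ depending only on $W$ and $A$:*

1. *$\|\chi g\|_\varepsilon^2\le2\|g\|_\varepsilon^2+C\varepsilon^2\operatorname{Lip}(\chi)^2$ whenever $|\chi|\le1$.*
2. *$\sum_k(\ell\widehat W)(\varepsilon k)|\hat g(k)|^2\le C\omega(\|g\|_\varepsilon^2)$.*
3. *$\int|M^{ln}_\varepsilon*g|^2\,d\nu\le C\|g\|_\varepsilon^2$.*

*Proof.* (1) We use the IMS localization trick [4]. Let $\tilde\chi=\sqrt{2-\chi^2}$, so that $\operatorname{Lip}\tilde\chi\le\operatorname{Lip}\chi$. Then

$$
\chi(x)\chi(y)+\tilde\chi(x)\tilde\chi(y)=2-\tfrac12|\chi(x)-\chi(y)|^2-\tfrac12|\tilde\chi(x)-\tilde\chi(y)|^2 .
$$

Integrate against $W_\varepsilon(x-y)\,dg\,dg$, apply Lemma 4, and discard $\|\tilde\chi g\|_\varepsilon^2\ge0$.

(2) Let $G$ be the Bessel kernel with $\widehat G=(1+|\xi|^2)^{-(2d+1)/4}$. It is positive, bounded and exponentially decaying, so $G\le C\Phi$. By Lemma 4,

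$$
\sum_k\widehat G(\varepsilon k)|\hat g(k)|^2=\iint G_\varepsilon(x-y)\,dg\,dg\le C.
$$

By (W2), $\widehat W^\beta\le C\widehat G$ with $\beta=\frac{2d+1}{2d+2}<1$.

Only the Gaussian case with $g\neq0$ needs proof. For $0<\eta\le1$, distinguishing $\widehat W\ge\eta$ from $\widehat W<\eta$ gives

$$
\ell\widehat W\le\big(1+\log(1/\eta)\big)\widehat W+C\eta^{(1-\beta)/2}\widehat G .
$$

Sum against $|\hat g|^2$ and choose $\eta^{(1-\beta)/2}=\min(1,\|g\|_\varepsilon^2)$.

(3) By (3.3), $|\widehat{M^{ln}}|^2\le C\widehat W^{1+\beta}\le C\widehat W\widehat G$. For $\varphi\in L^2(\nu)$, Cauchy–Schwarz in Fourier variables gives

$$
\Big|\int\varphi\,(M^{ln}_\varepsilon*g)\,d\nu\Big|^2\le C\|g\|_\varepsilon^2\iint G_\varepsilon(x-y)\varphi(x)\varphi(y)\,d\nu\,d\nu\le C\|g\|_\varepsilon^2\int\varphi^2d\nu .
$$

The last step uses $2\varphi(x)\varphi(y)\le\varphi(x)^2+\varphi(y)^2$ and Lemma 4. Duality finishes the proof. ∎

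## 4. The relative energy controls the stress

### 4.1 Pointwise estimates

A bar denotes evaluation at a reference state $(\bar\rho,\bar s)$. Put

$$
\bar p=P(\bar\rho,\bar s),\qquad \bar h=\bar e+\bar p/\bar\rho,\qquad \bar\theta=\partial_se(\bar\rho,\bar s),\qquad \bar\alpha=\bar p/\bar\rho .
$$

For another state $(\rho,s)$ with pressure $p$, put

$$
\alpha=p/\rho,\qquad a=\alpha/\bar\alpha-1,\qquad b=\rho/\bar\rho-1,\qquad \sigma=s-\bar s .
$$

Define the relative energy density and the pressure remainder by

$$
E=\rho\big(e(\rho,s)-\bar h-\bar\theta\sigma+K\sigma^2\big)+\bar p,\qquad
R=p-\bar p-\bar P_\rho(\rho-\bar\rho)-\frac\rho{\bar\rho}\bar P_s\sigma .
$$

**Lemma 7.** *Let $J\subset(0,\infty)$ be a compact interval. There are $K,C_0,C_J$ such that, for all reference states in $J\times I$ and all states in $(0,\infty)\times I$, we have $\bar\rho\bar P_\rho\le C_0\bar p$ and*

$$
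\bar p\min(a^2,|a|)+\bar p\min(b^2,|b|)+\rho\sigma^2+|R|\le C_0E. \tag{4.1}
$$

*For a second state and a second reference state, marked by primes,*

$$
|\alpha-\bar\alpha|\,|\rho'-\bar\rho'|\le\big(C_0+C_J|\bar\rho-\bar\rho'|\big)(E+E'). \tag{4.2}
$$

*If $P=\rho^\gamma$ with no entropy variable, $C_0$ can be chosen independent of $J$.*

*Proof.* For $\rho\le1$, (P) gives $e\ge-C(1+|\log\rho|)$. For $\rho\ge1$, it gives $e\ge-C+c\int_1^\rho r^{\gamma-2}dr$. Hence there is a compact interval $J_*\subset(0,\infty)$ containing $J$, independent of $K$, such that

$$
E\ge c(1+\rho^\gamma)+K\rho\sigma^2\qquad(\rho\notin J_*). \tag{4.3}
$$

For $\rho\in J_*$, use the variable $\tau=1/\rho$ and write $\tilde e(\tau,s)=e(1/\tau,s)$. Then $\tilde e_\tau=-P$ and $\tilde e_{\tau\tau}=\rho^2P_\rho>0$. We have

$$
\frac E\rho=\big[\tilde e(\tau,\bar s)-\tilde e(\bar\tau,\bar s)+\bar p(\tau-\bar\tau)\big]+\big[\tilde e(\tau,s)-\tilde e(\tau,\bar s)-\bar\theta\sigma\big]+K\sigma^2 .
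$$

The first bracket is at least $c|\tau-\bar\tau|^2$. The second is at least $-C|\sigma|(|\sigma|+|\tau-\bar\tau|)$. For large $K\geq 1$, therefore,

$$
E\ge c\big(|\rho-\bar\rho|^2+\sigma^2\big)\qquad(\rho\in J_*). \tag{4.4}
$$

On $J_*$, (4.1) follows from (4.4) and Taylor's formula. Off $J_*$, it follows from (4.3), because $|a|+|b|+|R|\le C(1+\rho^\gamma)$.

If $\rho,\rho'\in J_*$, then (4.2) follows from (4.4). Otherwise Young's inequality and (4.3) bound its left side by

$$
C(1+\rho^{\gamma-1})(1+\rho')\le C(1+\rho^\gamma+\rho'^\gamma)\le C(E+E').
$$

So far the constants depend on $J$, and we may take $C_J=0$.

For $P=\rho^\gamma$, the quantities $E$, $R$, $\bar p$ and the left side of (4.2) are homogeneous of degree $\gamma$ in the densities, while $a,b$ are invariant. Rescale to $\bar\rho=1$. The constant for the interval $[\frac12,2]$ then works in (4.1), and also in (4.2) when $\bar\rho'/\bar\rho\in[\frac12,2]$. In the remaining case $|\bar\rho-\bar\rho'|\ge\min J$, so (4.2) holds for large $C_J$. ∎

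### 4.2 The main inequality

Fix fields $\bar\rho>0$ and $\bar s$ in $C^2(\mathbb T^d)$, and a vector field $u\in C^3$. They need not solve any equation, and $\bar\rho$ need not have mass one. Particle $i$ is compared with the reference state at $x_i$. The relative internal energy is

$$
D=U-\sum_im_i\big(\bar h(x_i)+\bar\theta(x_i)\sigma_i-K\sigma_i^2\big)+\int\bar p\,dx=\int E\,d\nu-\int\bar p\,df. \tag{4.5}
$$

Introduce the symmetric kernel and bilinear form

$$
\Gamma(x,y)=-\nabla W_\varepsilon(x-y)\cdot\big(u(x)-u(y)\big),\qquad B(g_1,g_2)=\iint\Gamma\,dg_1(x)\,dg_2(y).
$$

Symmetrizing (1.2) shows that the power of the forces along $u$ is

$$
S(u):=\sum_iF_i\cdot u(x_i)=\sum_{i,j}m_im_j\frac{p_i}{\rho_i^2}\Gamma(x_i,x_j)=B(\alpha\nu,\rho\nu).
$$

Subtracting its hydrodynamic linearization gives

$$
\mathcal R(u)=S(u)-\int\Big(\bar P_\rho+\frac{\bar P_s}{\bar\rho}\sigma\Big)\rho\operatorname{div}u\,d\nu-\int(\bar p-\bar\rho\bar P_\rho)\operatorname{div}u\,dx .
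$$

**Proposition 8.** *Let $q=\sqrt{\bar p}$. There are $C,\Lambda$ such that every configuration with $\varepsilon\le1/\Lambda$ satisfies*

$$
Q:=\int E\,d\nu+\|qf\|_\varepsilon^2\le D+\Lambda\varepsilon^2, \tag{4.6}
$$

$$
|\mathcal R(u)|\le C\,\omega(D+\Lambda\varepsilon^2), \tag{4.7}
$$

$$
\mathrm{Err}_\rho^2\le\Lambda(Q+\varepsilon^2)\qquad\text{if }\textstyle\int\bar\rho=1. \tag{4.8}
$$

*The constant $C$ depends only on $W$, $C_0$ and upper bounds for $\bar p$ and $|\nabla u|$. The constant $\Lambda$ may also depend on $e$, $\min\bar\rho$, $\|(\bar\rho,\bar s)\|_{C^2}$ and $\|u\|_{C^3}$.*

*Proof.* By linearity in $u$, we may assume $|\nabla u|\le1$. Write $g=qf$ and $Z=D+\Lambda\varepsilon^2$, where $\Lambda$ may increase finitely many times. Constants implicit in $O(\cdot)$ have the same dependence as $C$.

**Step 1: coercivity.** Inequality (4.6) follows from (4.5) and (3.2).

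Next let $\varphi\in C^2$ satisfy $|\varphi|\le A\bar p$. Apply (3.2) to the square roots of the two positive functions $2A\bar p\pm\varphi$. Since $E\ge0$, this gives

$$
\Big|\int\varphi\,df\Big|\le-2A\int\bar p\,df+\Lambda\varepsilon^2\le2AD+\Lambda\varepsilon^2, \tag{4.9}
$$

where $\Lambda$ also depends on $A$ and $\|\varphi\|_{C^2}$.

**Step 2: reduction to a quadratic term.** For $\varphi\in\{\bar\rho,\bar\alpha\}$, integration by parts and evenness of $W$ give

$$
\begin{aligned}
\int\Gamma(x,y)\varphi(y)\,dy&=\int W_\varepsilon(x-y)\big[(\varphi\operatorname{div}u)(y)+(u(y)-u(x))\cdot\nabla\varphi(y)\big]dy\\
&=(\varphi\operatorname{div}u)(x)+O(\Lambda\varepsilon^2).
\end{aligned}
$$

Set

$$
g_1=\alpha\nu-\bar\alpha\,dx=\bar\alpha f+\bar\alpha a\nu,\qquad g_2=\rho\nu-\bar\rho\,dx=\bar\rho f+\bar\rho b\nu .
$$

By bilinearity,

$$
S=B(\alpha\nu,\bar\rho\,dx)+B(\bar\alpha\,dx,\rho\nu)-B(\bar\alpha\,dx,\bar\rho\,dx)+B(g_1,g_2).
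$$

By (4.1), $\int\alpha\,d\nu\le\Lambda(1+\int E\,d\nu)$. For small $\varepsilon$ we thus obtain

$$
S=\int(\alpha\bar\rho+\bar\alpha\rho)\operatorname{div}u\,d\nu-\int\bar p\operatorname{div}u\,dx+B(g_1,g_2)+O(Z).
$$

Now use $\alpha\bar\rho+\bar\alpha\rho=p+\bar p-(\alpha-\bar\alpha)(\rho-\bar\rho)$ and the definition of $R$:

$$
\begin{aligned}
\mathcal R={}&\int\big[R-(\alpha-\bar\alpha)(\rho-\bar\rho)\big]\operatorname{div}u\,d\nu+\int(2\bar p-\bar\rho\bar P_\rho)\operatorname{div}u\,df\\
&+B(g_1,g_2)+O(Z).
\end{aligned}
$$

The first integral is $O(Z)$ by Lemma 7 and (4.6). The second is $O(Z)$ by (4.9). It remains to estimate the four terms of $B(g_1,g_2)$.

**Step 3: the term $B(\bar\alpha f,\bar\rho f)$.** Since $\Gamma$ is symmetric, we may replace $\bar\alpha(x)\bar\rho(y)$ by its symmetrization. This equals

$$
q(x)q(y)+\tfrac12\Big(\sqrt{\bar\alpha(x)\bar\rho(y)}-\sqrt{\bar\alpha(y)\bar\rho(x)}\Big)^2=q(x)q(y)+O(\Lambda|x-y|^2).
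$$

The trapezoidal rule for $u(x)-u(y)$ gives

$$
\Gamma(x,y)=\sum_{l,n}\tfrac12\big(\partial_nu_l(x)+\partial_nu_l(y)\big)M^{ln}_\varepsilon(x-y)+O\big(\Lambda\varepsilon^2\Phi_\varepsilon(x-y)\big).
$$

Since $M^{ln}$ is even, Lemma 4 yields

$$
B(\bar\alpha f,\bar\rho f)=\sum_{l,n}\iint M^{ln}_\varepsilon(x-y)\,\partial_nu_l(x)\,dg(x)\,dg(y)+O(\Lambda\varepsilon^2).
$$

By (3.3), each double integral is bounded in absolute value by

$$
C\sum_k(\ell\widehat W)(\varepsilon k)\big(|\widehat{\chi g}(k)|^2+|\hat g(k)|^2\big),\qquad \chi=\partial_nu_l.
$$

Parts (1) and (2) of Lemma 6, with (4.6), bound this by $C\omega(Z)$.

**Step 4: the mixed terms.** For $\varphi\in\{\bar\rho,\bar\alpha\}$, put

$$
T_\varphi(x)=\int\Gamma(x,y)\frac{\varphi(y)}{\varphi(x)}\,df(y).
$$

The two mixed terms are $\int\bar p\,a\,T_{\bar\rho}\,d\nu$ and $\int\bar p\,b\,T_{\bar\alpha}\,d\nu$.

Since $\varphi(y)/\varphi(x)=1+O(\Lambda|x-y|)$, Lemma 4 gives $|T_\varphi|\le C+\Lambda\varepsilon\le C$. Similarly $q(x)\varphi(y)/\varphi(x)=q(y)+O(\Lambda|x-y|)$, so

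$$
qT_\varphi=\sum_{l,n}\partial_nu_l\,(M^{ln}_\varepsilon*g)+O(\Lambda\varepsilon).
$$

Part (3) of Lemma 6 now gives $\int\bar p\,T_\varphi^2\,d\nu\le CZ$. Because $T_\varphi$ is bounded,

$$
|a\,T_\varphi|\le C\big(\min(a^2,|a|)+T_\varphi^2\big),
$$

and likewise for $b$. By (4.1), both mixed terms are $O(Z)$.

**Step 5: the term $B(\bar\alpha a\nu,\bar\rho b\nu)$.** By (4.2) and Lemma 4, its absolute value is at most

$$
\sum_{i,j}V_iV_j|\Gamma(x_i,x_j)|\big(C_0+\Lambda|x_i-x_j|\big)(E_i+E_j)\le(C+\Lambda\varepsilon)\int E\,d\nu\le CZ .
$$

This completes the proof of (4.7).

**Step 6: the density error.** By (4.1) and $\nu(\mathbb T^d)\le1$, we have $\int|\rho-\bar\rho|\,d\nu\le\Lambda(\sqrt Q+Q)$. This integral is also at most $1+\max\bar\rho$. Hence it is at most $\Lambda\sqrt Q$.

Let $\varphi$ be 1-Lipschitz with $\varphi(0)=0$, and put $\chi=\varphi\bar\rho/q$. Then

$$
\int\varphi\,(d\mu-\bar\rho\,dx)=\int\varphi(\rho-\bar\rho)\,d\nu+\int(W_\varepsilon*\chi)\,dg+O(\Lambda\varepsilon).
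$$

Since $\widehat W^2\le\widehat W$, the last integral is bounded by $\|\chi\|_{L^2}\|g\|_\varepsilon$. Taking the supremum over $\varphi$ proves (4.8). ∎

## 5. Proofs of Theorems 1 and 3

In this section, constants may depend on the reference solution and on $T$.

### 5.1 The relative energy identity

We treat both systems together by writing $m_i(\kappa\dot v_i+\lambda v_i)=F_i$. Suppose the reference fields satisfy the first and third equations of (1.1). Put

$$
r=\kappa D_tu+\lambda u+\frac{\nabla\bar p}{\bar\rho},\qquad w_i=v_i-u(t,x_i),\qquad H=\frac\kappa2\sum_im_i|w_i|^2+D .
$$

In the sums below, fields are evaluated at $(t,x_i)$. Since $\dot U=-\sum F_i\cdot v_i$,

$$
\frac d{dt}\Big(\frac\kappa2\sum m_i|w_i|^2+U\Big)=-S(u)-\sum m_iw_i\cdot\Big(\lambda w_i+r-\frac{\nabla\bar p}{\bar\rho}+\kappa(w_i\cdot\nabla)u\Big).
$$

To differentiate the other terms of (4.5), note that the derivative along a particle is $D_t+w_i\cdot\nabla$. In particular $\dot\sigma_i=-w_i\cdot\nabla\bar s$. The Gibbs relation $dh=\theta\,ds+dp/\rho$ and the transport equations give

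$$
\nabla\bar h-\bar\theta\nabla\bar s=\frac{\nabla\bar p}{\bar\rho},\qquad D_t\bar h=-\bar P_\rho\operatorname{div}u,\qquad D_t\bar\theta=-\frac{\bar P_s}{\bar\rho}\operatorname{div}u,
$$

$$
\frac d{dt}\int\bar p\,dx=\int(\bar p-\bar\rho\bar P_\rho)\operatorname{div}u\,dx .
$$

The terms containing $w_i\cdot\nabla\bar p$ cancel, and we obtain

$$
\dot H+\lambda\sum m_i|w_i|^2=-\mathcal R(u)-\sum m_iw_i\cdot\big(r+\kappa(w_i\cdot\nabla)u+\sigma_i\nabla(\bar\theta+2K\bar s)\big). \tag{5.1}
$$

We also need a Gronwall–Osgood bound. If $Y>0$ and $\dot Y\le C\omega(Y)$ on $[0,T]$, then

$$
\sup_{[0,T]}Y\le C'\big(Y(0)+Y(0)^\vartheta\big), \tag{5.2}
$$

where $C'$ depends only on $C$ and $T$. In the algebraic case this is Gronwall's lemma, with $\vartheta=1$.

In the Gaussian case, take $\vartheta=\exp(-CT)$ and compare with the solution of $\dot y=C\omega(y)$. While $y\le1$, the quantity $2+\log(1/y)$ decays like $\exp(-Ct)$. Once $y\ge1$, it solves $\dot y=2Cy$. These two facts give (5.2).

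### 5.2 Stability

For Theorem 1 we have $\kappa=1$ and $r=0$. Let $Y=H+(\Lambda+1)\varepsilon^2$. By (4.6),

$$
Y\ge\tfrac12\sum m_i|w_i|^2+Q+\varepsilon^2 .
$$

By (4.1), $\sum m_i\sigma_i^2\le CQ$. Hence (5.1) and (4.7) give $\dot Y\le C\omega(Y)$. Using (5.2) and (4.8), we conclude that for **any** initial configuration,

$$
\sup_{[0,T]}\mathrm{Err}^2\le C(\eta+\eta^\vartheta),\qquad \eta=H(0)_++\varepsilon^2. \tag{5.3}
$$

For Theorem 3 we have $\lambda=1$, $\sigma_i=0$ and $r=\kappa D_tu$. Then

$$
\Big|\sum m_iw_i\cdot r\Big|\le\sum m_i|w_i|^2+C\kappa^2,
$$

and the friction term in (5.1) absorbs the sum on the right. So $Y=H+(\Lambda+1)\varepsilon^2+\kappa^2$ satisfies $\dot Y\le C\omega(Y)$, uniformly in $\kappa\in[0,1]$. This gives (5.3) for $\mathrm{Err}_\rho$, with $\kappa^2$ added to $\eta$.

### 5.3 The initial energy

For both types of data, $\sigma_i=0$ and $H(0)=D(0)$. Put $\zeta=\mu-\bar\rho\,dx$ and $\chi=\bar p/\bar\rho^2$, and fix an even integer $n\ge\gamma$. For all $\rho>0$,

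$$
e(\rho,\bar s)-\bar e\le\chi(\rho-\bar\rho)+C\big(|\rho-\bar\rho|^2+|\rho-\bar\rho|^n\big).
$$

This follows from Taylor's formula on compact sets, from monotonicity of $e$ for small $\rho$, and from (P) for large $\rho$. Also, by evenness of $W$,

$$
\int\chi\,(W_\varepsilon*\zeta)\,d\zeta=\int\chi\,(W_\varepsilon*\mu-2\bar\rho)\,d\mu+\int\bar p\,dx+O(\varepsilon^2).
$$

Since $\rho_i-\bar\rho(x_i)=W_\varepsilon*\zeta(x_i)+O(\varepsilon^2)$, it follows that

$$
H(0)\le\int\chi\,(W_\varepsilon*\zeta)\,d\zeta+C\int\big(|W_\varepsilon*\zeta|^2+|W_\varepsilon*\zeta|^n\big)d\mu+C\varepsilon^2. \tag{5.4}
$$

*Cell data.* Apply the mean value theorem on each cell. By (W1) and $\Delta x\le\varepsilon$,

$$
\|W_\varepsilon*\zeta\|_\infty+\varepsilon\|\nabla W_\varepsilon*\zeta\|_\infty\le C\Delta x/\varepsilon .
$$

Moreover $|\int\varphi\,d\zeta|\le\Delta x\operatorname{Lip}\varphi$ for every Lipschitz $\varphi$. Thus $H(0)\le C(\varepsilon^2+(\Delta x/\varepsilon)^2)$.

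*Random data.* Expand the first term of (5.4) as a double sum over the centred measures $\delta_{x_i}-\bar\rho\,dx$. By independence, only the diagonal contributes to its expectation, which is $O((N\varepsilon^d)^{-1})$.

Conditionally on $x_1$, the variable $W_\varepsilon*\zeta(x_1)$ is $O((N\varepsilon^d)^{-1})$ plus a sum of independent centred variables. Each summand is $O((N\varepsilon^d)^{-1})$, and so is the total variance. By Rosenthal's inequality and $N\varepsilon^d\ge1$, the second and $n$-th moments are $O((N\varepsilon^d)^{-1})$. Since $H(0)\ge-\Lambda\varepsilon^2$, we obtain

$$
\mathbb E\,H(0)_+\le C\big(\varepsilon^2+(N\varepsilon^d)^{-1}\big).
$$

Insert these bounds in the estimates of Section 5.2, using Jensen's inequality for random data. This proves Theorem 1(a), Theorem 1(b) and Theorem 3. ∎

### 5.4 Necessity of $N\varepsilon^d\to\infty$

Suppose $\mathrm{Err}_\rho\to0$. Then

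$$
\nu(\mathbb T^d)=\int\frac{d\mu}{\bar\rho}-\int\frac{\rho-\bar\rho}{\bar\rho}\,d\nu\longrightarrow1 .
$$

By (1.3), $\|f\|_\varepsilon\to0$.

We now use the positivity argument of Cassels and Montgomery [14]. Choose an even Schwartz function $\Psi\ge0$ with $\int\Psi=1$, $\Psi(0)>0$ and $\widehat\Psi$ supported in the unit ball. Fix $L>0$. Keeping only diagonal terms for the lower bound, and using Fourier series for the upper bound, we get

$$
\Psi(0)\frac{L^d}{\varepsilon^d}\sum_iV_i^2\le\iint\Psi_{\varepsilon/L}(x-y)\,d\nu\,d\nu\le1+\frac{\|f\|_\varepsilon^2}{\min_{|\xi|\le L}\widehat W(\xi)} .
$$

Since $\sum V_i^2\ge\nu(\mathbb T^d)^2/N$, this gives $\liminf N\varepsilon^d\ge\Psi(0)L^d$. As $L$ is arbitrary, Theorem 1(c) follows. ∎

## 6. Proof of Theorem 2

The key point is that for $P=\rho^\gamma$, the constant $C$ in (4.7) depends neither on $\min\bar\rho$ nor on derivatives of $\bar\rho$.

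**The energy identity.** Take $e=\rho^{\gamma-1}/(\gamma-1)$, so that $\bar h=\psi_+$. The definitions of Section 4 become

$$
D=U-\int\bar h\,d\mu+\int\bar p\,dx,\qquad
\mathcal R(u)=S(u)-(\gamma-1)\int\operatorname{div}u\,(\bar h\,d\mu-\bar p\,dx).
$$

Both make sense in the presence of vacuum. We add a penalty for particles outside the gas; a similar extension across a free boundary is used in [16]. Put

$$
H=\tfrac12\sum m_i|w_i|^2+D+\int\psi_-\,d\mu=\tfrac12\sum m_i|w_i|^2+U-\int\psi\,d\mu+\int\bar p\,dx .
$$

The function $\bar p$ is $C^1$, and $D_t\bar p=\bar\rho D_t\psi=-\gamma\bar p\operatorname{div}u$. Differentiating as in Section 5.1 gives

$$
\dot H+\lambda\sum m_i|w_i|^2=-\mathcal R(u)-\sum m_iw_i\cdot\big(r_2+(w_i\cdot\nabla)u\big)-\int r_1\,d\mu .
$$

By (2.1),

$$
\dot H\le|\mathcal R(u)|+C\Big(\sum m_i|w_i|^2+\int\psi_-\,d\mu\Big). \tag{6.1}
$$

**Approximation.** Fix $\eta\in(0,1)$. Choose smooth fields $\bar\rho^\eta>0$ and $u^\eta$ on $[0,T]\times\mathbb T^d$ with

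$$
\|\bar\rho^\eta-\bar\rho\|_\infty+\|\bar h^\eta-\bar h\|_\infty+\|\bar p^\eta-\bar p\|_\infty+\|\nabla u^\eta-\nabla u\|_\infty\le\eta .
$$

A superscript $\eta$ marks quantities built from $\bar\rho^\eta$. Then $|D^\eta-D|\le\eta$. For $\varepsilon\le\varepsilon(\eta)$, Proposition 8 gives

$$
0\le Q^\eta\le D+2\eta,\qquad|\mathcal R^\eta(u^\eta)|\le C\omega(D+2\eta),
$$

with $C$ independent of $\eta$. By Young's inequality and Lemma 4,

$$
|S(u-u^\eta)|\le C\eta\sum_{i,j}V_iV_j\Phi_\varepsilon(x_i-x_j)\rho_i^{\gamma-1}\rho_j\le C\eta\int\rho^\gamma d\nu\le C\eta(1+D_+).
$$

The last step uses $\int\rho^\gamma d\nu=(\gamma-1)U$. Therefore $|\mathcal R(u)|\le C\omega(D+3\eta)$.

By (6.1), $Y=H+3\eta$ satisfies $\dot Y\le C\omega(Y)$, with $C$ independent of $\eta$. If $H(0)\to0$, then (5.2) gives

$$
\limsup_{\varepsilon\to0}\,\sup_{[0,T]}\Big(\sum m_i|w_i|^2+\int E^\eta\,d\nu\Big)\le C\eta^\vartheta. \tag{6.2}
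$$

**Convergence.** The function $E^\eta$ is the Bregman divergence of the strictly convex, superlinear function $\rho^\gamma/(\gamma-1)$, and $\bar\rho^\eta$ is uniformly bounded. Hence for each $\delta>0$,

$$
|\rho-\bar\rho^\eta|\le\delta+C_\delta E^\eta,
$$

with $C_\delta$ independent of $\eta$. Let $\eta\to0$ in (6.2), and then let $\delta\to0$. We find that $\sum m_i|w_i|^2$ and $\int|\rho-\bar\rho|\,d\nu$ tend to zero uniformly on $[0,T]$.

For the Wasserstein distance, take any subsequence with times $t_\varepsilon\to t$ and $\nu(t_\varepsilon)\rightharpoonup\nu_*$. By (3.2), $\nu_*\le dx$. Thus $\mu(t_\varepsilon)\rightharpoonup\bar\rho(t)\nu_*\le\bar\rho(t)\,dx$. Both measures have mass one, so they coincide. By compactness, $\sup_td_1(\mu,\bar\rho\,dx)\to0$.

**Initial data.** The bounds on $W_\varepsilon*\zeta$ in Section 5.3 use only that $\bar\rho$ is bounded. Also $W_\varepsilon*\bar\rho\to\bar\rho$ uniformly. So at time zero, $\sum m_i|\rho_i-\bar\rho(x_i)|^n\to0$ and $\mu\rightharpoonup\bar\rho\,dx$, in probability for random data. Hence

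$$
H(0)\to\int\big(\bar\rho\,e(\bar\rho)-\bar\rho\bar h+\bar p\big)dx=0 .
$$

For random data, apply the preceding argument along almost surely convergent subsequences. ∎

## 7. Remarks

**The continuum model.** The proof of (5.3) does not use that $\mu$ is atomic. With sums replaced by integrals over Lagrangian labels, it applies to classical positive solutions of the continuum version of (1.2). For $P=\rho^2/2$ this is the main system of [6]. Taking the Euler initial data gives $\zeta=0$ in (5.4). We thus obtain its local limit on the torus for large data, with error $O(\varepsilon^\vartheta)$, including for Gaussian kernels.

**Limitations.** The theorems concern a constant smoothing length, a periodic domain and times before shock formation. The rates are not claimed to be optimal. Theorem 1(c) refers to an error that includes the densities $\rho_i$ used by the scheme.

The kernel hypotheses exclude B-splines, which violate (W2). Negative values of $\widehat W$ are known to cause the pairing instability [7]. The usual minimal-degree Wendland kernels in dimensions two and three are also not covered; Section 2 verifies (W3) for those of one degree higher.
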